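# Survival of a branching annihilating random walk at large offspring means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the branching annihilating random walk on $\mathbb Z^d$ in which each particle has a Poisson($\mu$) number of children, spread uniformly over a box of $N$ sites. The known proof of survival reaches only $\mu=O(\log N)$, while extinction is known above a value $\mu_2\sim N\log N$. For $d\ge2$ we show that the upper survival threshold is $\mu_2-\Theta(N)$, and that the process survives whenever $C\le\mu\le N/C$. For $d=1$ we prove survival up to order $N/\log N$, and show that the threshold is at most $(\frac12+o(1))\mu_2$.

## 1. Introduction

When individuals share a resource equally, a high birth rate can harm a population, because too many offspring arrive at the same place. The branching annihilating random walk (BARW) of Birkner, Callegaro, Černý, Gantert and Oswald [1] is a lattice model of this effect. We ask how large the birth rate can be before overcrowding forces extinction.

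Fix $R\in\mathbb N$ and $\mu>0$. Let $B_R(x)\subset\mathbb Z^d$ be the sup-norm ball of radius $R$ around $x$, and put $V=2R+1$, $N=V^d$ and $\beta=\mu/N$. In each generation, a particle at $x$ is replaced by a Poisson($\mu$) number of children, placed independently and uniformly in $B_R(x)$. A site is then occupied if it has received exactly one child.

We identify a configuration with its set of occupied sites. We say that $x$ *sees* the particles in $B_R(x)$, and write $S(x;\eta)=|\eta\cap B_R(x)|$. Given $\eta_n$, the sites $x$ belong to $\eta_{n+1}$ independently, with probabilities $f(S(x;\eta_n))$, where
$$f(j)=\beta j e^{-\beta j}.$$
A lone particle leaves on average
$$\tilde\mu=Nf(1)=\mu e^{-\mu/N}$$
particles in the next generation.

The process *survives* if, from every non-empty initial configuration, with positive probability every site is occupied infinitely often. It *dies out* if almost surely every site is eventually vacant, for every $\eta_0$, and $\eta_n$ is eventually empty when $\eta_0$ is finite.

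By [1, Theorem 1.1], the process dies out if $\tilde\mu<1$. This holds in particular for $\mu>\mu_2(R)$, the larger root of $\tilde\mu=1$, which satisfies
$$\mu_2(R)=N(\log N+\log\log N+o(1)).$$
By [1, Theorem 1.3], for each $\mu>1$ the process survives once $R\ge R_\mu$. That proof replaces $f$ by a non-decreasing minorant. Such a minorant is at most $f(N)=\mu e^{-\mu}$, so the method cannot go beyond $\mu=O(\log N)$.

### 1.1. Main results

Constants $c,C>0$ depend only on $d$ and may change from line to line.

**Extinction.** We first enlarge the region of extinction. The gain is substantial in one dimension.

**Theorem 1.1.** *Let $\mu\ge N$.*

*(a) There is $\lambda_-=\lambda_-(d)>1$ such that the process dies out if $\tilde\mu\le\lambda_-$.*

*(b) If $d=1$, there is $c>0$ such that the process dies out if $\mu e^{-2\mu/N}\le c$.*

**Survival.** The next result replaces the exponential dependence of $R_\mu$ on $\mu$ by a polynomial one.

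**Theorem 1.2.** *There is $C$ such that the process survives if $\mu\ge C$ and*
$$N\ge C\mu\quad(d\ge2),\qquad\qquad N\ge C\mu\log\mu\quad(d=1).$$

For $d\ge 2$ there is also survival close to the extinction bound.

**Theorem 1.3.** *Let $d\ge2$. There is $\lambda_+=\lambda_+(d)$ such that the process survives if $\mu\ge N$ and $\lambda_+\le\tilde\mu\le V$.*

Under the assumptions of either theorem, we also obtain a translation invariant stationary law that gives no mass to the empty configuration.

**The upper threshold.** Let $\mu^*(R)$ be the supremum of the $\mu$ for which the process survives.

**Corollary 1.4.** *For all large $R$,*
$$\mu_2(R)-CN\le\mu^*(R)\le\mu_2(R)-cN\qquad(d\ge2),$$
$$cN/\log N\le\mu^*(R)\le\tfrac12\mu_2(R)+CN\qquad(d=1).$$
*In particular, $\mu^*(R)=N(\log N+\log\log N+O(1))$ for $d\ge2$.*

*Proof.* The function $\beta\mapsto\log\tilde\mu=\log N+\log\beta-\beta$ vanishes at $\mu_2/N$ and has slope in $[-1,-\frac12]$ for $\beta\ge2$. For $d\ge2$, apply Theorems 1.1(a) and 1.3. For $d=1$, use the same observation at $2\mu$, together with Theorems 1.1(b) and 1.2. ∎

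**Remark 1.5.** A single minorant in [1, Section 3] serves all $\mu$ in a compact subset of $(1,\infty)$. Hence, for $d\ge2$, $\varepsilon>0$ and large $R$, survival holds on the whole interval $1+\varepsilon\le\mu\le N/C$.

**Remark 1.6.** The natural converse to [1, Theorem 1.1] would be survival whenever $\tilde\mu$ exceeds a large constant. Theorem 1.1(b) disproves this for $d=1$. For $d\ge2$ we prove it outside the window $N/C<\mu<(1-\frac1d+o(1))N\log N$. That window remains open.

### 1.2. Ideas of the proofs

For large $\mu$, a crowded region can be wiped out in one step, so local densities have no useful lower bound. We follow instead the boundary of the crowded region, where births remain likely.

Section 3 shows that a particle on this boundary is rarely left without neighbours, because an isolated cluster spreads. This argument loses a logarithmic factor. Section 4 removes the loss for $d\ge2$, using that corners of the population become rounded. Near $\mu_2$, essentially only sites seeing exactly one particle produce births. Section 5 shows that in $d\ge2$ a corner has many such sites. On the line, each end of a crowded interval is continued with probability only about $1/2$, which leads to extinction in Section 6.

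### 1.3. Discussion of related results

The closest work is [1]. Later papers treat ancestral lineages [8] and the spreading speed on $\mathbb Z$ [2], in the regime of complete convergence, where $\mu<e^2$. We know of no earlier survival result for this model beyond $\mu=O(\log N)$. The model on the complete graph is studied in [9].

Bramson and Neuhauser [4] proved survival for randomly perturbed one-dimensional cellular automata with fractal space-time patterns. Large simultaneous annihilations occur there too, and their work is the nearest in spirit to Section 3. Our final comparison with oriented percolation is the block method of Bramson and Durrett [3, 6], carried out as in [1]. The restart argument and the first moment bound on fast lines of descent in Section 4 are standard devices.

## 2. Preliminary results and tools

### 2.1. Notation

Let $U(x,n)$ be i.i.d. uniform on $(0,1)$. As in [1], we put $x\in\eta_{n+1}$ if $U(x,n+1)\le f(S(x;\eta_n))$. We write $\mathcal F_n$ for the history up to time $n$. The *mass* of a set $A$ is $m(A;\eta)=\sum_{x\in A}f(S(x;\eta))$, and
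$$\mathbb P(\eta_{n+1}\cap A=\emptyset\mid\mathcal F_n)\le e^{-m(A;\eta_n)}.\tag{2.1}$$
Put $p=f(1)$, $r=\lceil R/2\rceil$ and $\mathbf 1=(1,\dots,1)$. Intervals consist of integers and distances are in the sup-norm. All choices are made by fixed deterministic rules.

Sign vectors $\sigma\in\{\pm1\}^d$ act coordinatewise. We say that $\sigma$ *points from $x$ to $z$* if $\sigma_i=1$ exactly when $x_i\le z_i$. In that case, for $0<\alpha\le\alpha'$,
$$\sigma_i(y_i-x_i)\in[\alpha,\alpha']\ \Longrightarrow\ |y_i-z_i|\le\max\{|x_i-z_i|-\alpha,\ \alpha'\}.\tag{2.2}$$

### 2.2. Comparison with oriented percolation

**Lemma 2.1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $L,T\in\mathbb N$ satisfy $TR\le6L$. Let $\mathcal G$ be a set of configurations, and let $\mathcal G_i$ be its translate by $2iLe_1$. Suppose that*

1. *membership of $\mathcal G$ depends only on the sites of a finite set $\Lambda\subset\{|x_1|\le3L\}$;*
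2. *$\{0\}\in\mathcal G$ and $\emptyset\notin\mathcal G$;*
3. *for every $\eta_0\in\mathcal G$ and $i=\pm1$, we have $\mathbb P(\eta_T\notin\mathcal G_i)\le\varepsilon_0$.*

*Then the process survives. It also has a translation invariant stationary law giving no mass to $\emptyset$.*

*Proof.* We use two known facts.

- For every $k$ and $\pi<1$, a $k$-dependent Bernoulli family on $\mathbb Z$ with marginals sufficiently close to $1$ dominates an i.i.d. family of density $\pi$ [7].
- In planar oriented site percolation with density close to $1$, the probability of an open path from $(0,0)$ to $(0,2n)$ is bounded below uniformly in $n$ [5].

Call $(i,n)$ open if $\eta_{nT}\notin\mathcal G_i$ or $\eta_{(n+1)T}\in\mathcal G_{i-1}\cap\mathcal G_{i+1}$. Given $\mathcal F_{nT}$, this has probability at least $1-2\varepsilon_0$ and depends only on variables $U(x,\cdot)$ with $|x_1-2iL|\le11L$. Applying the first fact row by row, and then the second, gives
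$$\inf_{\eta_0\in\mathcal G}\ \inf_n\ \mathbb P(\eta_{2nT}\in\mathcal G)>0.\tag{2.3}$$
So, from $\eta_0\in\mathcal G$, with positive probability $\Lambda$ contains a particle at infinitely many times.

Now $0<f(j)<1$ for $j\ge1$. A particle in $\Lambda$ therefore leads to the occupation of any given site, after a fixed time, with probability bounded below. By the conditional Borel–Cantelli lemma, every site is occupied infinitely often on the event above. For the same reason, any non-empty configuration leads with positive probability to one that agrees with $\{0\}$ on $\Lambda$. This proves survival.

Finally, start from the Bernoulli(1/2) product measure and take a limit point of the Cesàro averages of the laws of $\eta_n$. It is stationary and translation invariant, and it charges $\mathcal G$ by (2.3). Conditioning it on $\eta\ne\emptyset$ preserves both invariance properties. ∎

### 2.3. Windows

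Put $M=\lceil e^{2\mu}\rceil$ and $\ell=MR$. The following deterministic lemma, proved in Section 7.1, finds mass ahead of any particle in any configuration.

**Lemma 2.2.** *Let $\mu\ge1$, $u\in[0,R]^d$ and $Q=\prod_i[u_i,R]$. Let $s\in[1,R]$ satisfy $2\beta s^d\le1$. For every $x\in\eta$ there is a set $W\subset x+\prod_i[u_i,\ell]$, called the window of $x$, of one of two types:*

*(a) $\operatorname{diam}W\le\max\{\operatorname{diam}Q,s\}$ and $m(W;\eta)\ge\min\{\beta|Q|,s/2\}/e$;*

*(b) $m(W;\eta)\ge e^\mu$.*

*Every point of $W$ is joined to $x$ by a path, with steps of length at most $R$, of sites that each see a particle.*

## 3. Survival up to a logarithmic factor

**Proposition 3.1.** *There is $C_1$ such that the assumptions of Lemma 2.1 can be met whenever $\mu\ge C_1$ and $N\ge C_1\mu(\log\mu)^d$.*

This contains the case $d=1$ of Theorem 1.2. We use Lemma 2.2, and its reflections, with $u=r\mathbf 1$ and $s=\lceil6e\log\mu\rceil$. Here $|Q|\ge4^{-d}N$. For large $C_1$, windows of type (a) thus have diameter at most $R$ and mass at least $3\log\mu$.

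A *tracer* is a sequence of particles $X_n\in\eta_n$, built from $X_0$ and $\mathcal F_n$-measurable sign vectors $\sigma_n$. Let $W_n\subset X_n+\sigma_n[r,\ell]^d$ be the window of $X_n$, let $w_n$ be its first point, and put
$$J_n=\operatorname{dist}(w_n,\eta_{n+1}\setminus W_n).$$
Step $n$ has the type of $W_n$. It *succeeds* if $\eta_{n+1}\cap W_n\neq\emptyset$, and *fails* otherwise. We define $X_{n+1}$ and a *loss* $Z_n$ as follows.

- After a success, $X_{n+1}$ is the first particle in $W_n$, and $Z_n=0$.
- After a failure of type (a) with $J_n<\infty$, $X_{n+1}$ is the particle nearest to $w_n$, and $Z_n=J_n$.
- After any other failure, $Z_n=\infty$ and the tracer stops. Later losses are $0$.

Thus $X_{n+1}$ is within distance $Z_n$ of $X_n+\sigma_n[r,\ell]^d$.

With the convention $\operatorname{diam}\emptyset=0$, define
$$\rho(T)=\sup\ \mathbb P(\operatorname{diam}\eta_n\le R\text{ for some }2\le n\le T),$$
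where the supremum is over non-empty $\eta_0$ of diameter at most $R$.

**Lemma 3.2.** *Let $1\le t\le24M$, and assume that $\rho(h)\le\frac12$ for all $h\le t/10$. Then every tracer satisfies*
$$\mathbb P(Z_0+\dots+Z_{t-1}\ge tR/16)\le C\mu^{-2}.$$

*Proof.* Fix $0\le j<tR$ and put $h=\lfloor j/(10R)\rfloor$. Call step $n$ *isolated* if it has type (a), succeeds, and has $J_n>j$. We claim that, given $\mathcal F_{n+1}$ and given that step $n$ is isolated, the probability that one of the steps $n+2,\dots,n+h$ is isolated is at most $1/2$.

We may assume $h\ge2$. Let $\zeta_i$ be the process started at time $n+1$ from $\zeta_0=\eta_{n+1}\cap W_n$, using the same $U$'s. For $i\le h$ we have $\zeta_i\subset B_{(i+1)R}(w_n)\subset B_{j/5}(w_n)$. The process started from $\eta_{n+1}\setminus W_n$ stays outside $B_{9j/10}(w_n)$ during this time. No site sees both processes, so $\eta_{n+1+i}$ is their union.

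Suppose that $i<h$ and $X_{n+1+i}\in\zeta_i$. By the last assertion of Lemma 2.2, $W_{n+1+i}$ lies within distance $R$ of $\zeta_i$, hence in $B_{j/5}(w_n)$. All of $\zeta_{i+1}$ is then within distance $2j/5$ of $w_{n+1+i}$, and all other particles are further away than $7j/10$. So the tracer stays in $\zeta$ until it stops or $\zeta$ becomes empty. Moreover, if step $n+1+i$ is isolated, then $\zeta_{i+1}\subset W_{n+1+i}$.

Hence, for $1\le i\le h$, isolation of step $n+i$ implies $\operatorname{diam}\zeta_i\le R$; this is trivial if $\zeta_i=\emptyset$. The claim now follows from $\rho(h)\le1/2$.

By the claim, any $h+1$ consecutive steps contain on average at most $4$ isolated ones. The first $t$ steps therefore contain on average at most $8t/(h+1)$.

Given $\mathcal F_n$, the variable $J_n$ is independent of $\eta_{n+1}\cap W_n$, and a step of type (a) fails with probability at most $\mu^{-3}$. Thus
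$$\mathbb P(\text{step $n$ has type (a), fails, and }J_n>j)\le2\mu^{-3}\,\mathbb P(\text{step $n$ is isolated}).$$
Summing over $n<t$ and $j<tR$ gives
$$\mathbb E\sum_{n<t}\min\{Z_n,tR\}\mathbb 1_{\{\text{type (a)}\}}\le160\,\mu^{-3}tR(1+\log t)\le C\mu^{-2}tR.$$
A failure of type (b) occurs before time $t$ with probability at most $t\exp(-e^\mu)$. Markov's inequality completes the proof. ∎

*Proof of Proposition 3.1.* We first show by induction that $\rho(T)\le1/2$ for $T\le12M$. This is trivial for $T\le1$.

Start two tracers from the same particle, with constant signs $\mathbf 1$ and $-\mathbf 1$. By the induction hypothesis, Lemma 3.2 applies to each power of two $t\le2T$. There are at most $C\mu$ such $t$. So, except with probability $C/\mu$, both tracers have lost less than $tR/16$ by each such time $t$.

For $2\le n\le T$, choose $t\in[n,2n)$. At time $n$ the first coordinates of the two tracers differ by at least $2nr-nR/4>R$. Hence $\rho(T)\le C/\mu\le1/2$.

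Now take $L=2\ell$, $T=12M$ and $\mathcal G=\{\eta:\eta\cap[-L,L]^d\ne\emptyset\}$. Start a tracer in $[-L,L]^d$, and let $\sigma_n$ point from $X_n$ to $z=\pm2Le_1$. By (2.2) and induction,
$$\|X_T-z\|\le\max\{3L-Tr,\ell\}+\sum_{n<T}Z_n=\ell+\sum_{n<T}Z_n.$$
Since $TR/16<\ell$, this is at most $L$ except with probability $C\mu^{-2}\le\varepsilon_0$. ∎

## 4. Survival in dimensions $d\ge2$: Proof of Theorem 1.2

Proposition 3.1 covers all large $\mu\le\sqrt N$. In this section we therefore assume that $d\ge2$ and $N^{-1/2}\le\beta\le\beta_0$, where $\beta_0=\beta_0(d)$ is small. Put
$$a=\lfloor\beta^{-1/d}/100\rfloor,\qquad u^i=(R-a)\mathbf 1-a^2e_i\quad(i=1,2).$$
Then $a$ is large, $a\le\mu$ and $a^2\le R/1000$. We use Lemma 2.2 with $u\in\{u^1,u^2\}$ and $s=a$. Windows of type (a) have diameter at most $2a^2$, and receive no particle with probability at most $\delta=e^{-ca}$.

### 4.1. Fronts

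The function
$$F(z)=\max_j\max\{-z_j/a,\ z_j/\ell\}$$
is non-negative, subadditive and positively homogeneous, and its sublevel sets in $\mathbb Z^d$ are finite. Fix $x\in\eta_0$ and $u\in\{u^1,u^2\}$. The *front* from $x$ with velocity $u$ is described by
$$F_n(y)=F(y-x-nu),\qquad H_n=\min_{y\in\eta_n}F_n(y),$$
with $\min\emptyset=\infty$. It *breaks* at time $\tau=\min\{n:H_n>2n\}$. If $n<\tau$, then
$$\eta_n\cap\big(x+[0.9nR,\,3n\ell]^d\big)\ne\emptyset.\tag{4.1}$$
If $\|y-y'\|\le R$, the coordinates of $y-y'+u$ lie in $[-a-a^2,2R]$. Consequently
$$F_n(y)\le F_{n+1}(y')+2a,\qquad\text{and so}\qquad H_n\le H_{n+1}+2a.\tag{4.2}$$

**Proposition 4.1.** *Let $t_*=M^{2d+4}$. For every initial configuration, every front and all $1\le t\le T\le11t_*$,*
$$\mathbb P(t\le\tau\le T)\le a^{-1}t^{-1/2}.\tag{4.3}$$

While $\eta_n\neq\emptyset$, let $X_n$ be a particle attaining $H_n$, and let $W_n$ be its window. Then $F_{n+1}\le H_n+1$ on $W_n$. Define the type, success and failure of step $n$ as in Section 3, and put
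$$J_n=\min_{y\in\eta_{n+1}\setminus W_n}F_{n+1}(y)-H_n.$$
A success gives $H_{n+1}\le H_n+1$, and a failure gives $H_{n+1}=H_n+J_n$. Given $\mathcal F_n$, the outcome of the step is independent of $J_n$.

We need two tools. First, let each particle choose its parent uniformly among the particles that its site saw, and include these choices in the filtration. Since $f(j)/j\le\beta$, a given path of length $t$ is a line of descent with probability at most $\beta^t$. Call a line *fast* if the sum of its coordinates increases by at least $dt(R-4a)$. From a given site there are at most $\binom{4adt+dt}{dt}\le(5ea)^{dt}$ such paths. Hence, for $t\ge2a$ and any site $Y$,
$$\mathbb P(\text{a fast line of length $t$ starts within distance $4dat$ of }Y)\le(8dat+1)^d4^{-t}\le2^{-t}.\tag{4.4}$$

The second tool is a restart estimate.

**Lemma 4.2.** *Suppose that trials are run consecutively from time $0$. Assume that, given the past, the duration $D\ge1$ of each satisfies $\mathbb P(t\le D\le h)\le\frac12t^{-1/2}$ for all $t\ge1$. Then the number $\mathcal N$ of trials ending in $[t,h]$ satisfies $\mathbb E\mathcal N^3\le Ct^{-1/2}$.*

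*Proof.* Suppose that $\mathcal N\ge1$ and exactly $k$ trials end by time $h$. Then $\mathcal N\le k$, these $k$ durations are at most $h$, and one of them is at least $t/k$. This has probability at most $k2^{-k}(t/k)^{-1/2}$. Multiply by $k^3$ and sum. ∎

The next lemma expresses the rounding of corners: a front that has run for a while rarely depends on a single window.

**Lemma 4.3.** *Let $h$ be even, and assume (4.3) for $T=h$. Let $I$ be the number of steps $n\in[n_0+h/2,n_0+h)$ of type (a) with $J_n>10ah$. Then $\mathbb E[I^3\mid\mathcal F_{n_0}]\le Ca^4h^{-1/2}$.*

*Proof.* For $h<8a$, use $I\le h$. Otherwise run consecutive trials from time $n_0$, as long as the process is alive. For a trial starting at time $s$, let $Y$ maximise the sum of coordinates over
$$\mathcal P=\{y\in\eta_s:F_s(y)\le H_s+5ah\}.$$
Start three new fronts at time $s$: one from $X_s$ with velocity $u$, and two from $Y$ with velocities $u^1$ and $u^2$. The trial ends when one of these breaks. It also ends after $t\ge2a$ steps if a fast line of length $t$ started at time $s$ within distance $4dat$ of $Y$. By (4.3) and (4.4), Lemma 4.2 applies.

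Let $2a\le t\le h$, and suppose that the trial lasts more than $t$ steps. We claim that step $n=s+t-1$ cannot have type (a) and $J_n>10ah$. Assume that it does.

The first front and (4.2) give
$$H_s-2at\le H_n\le H_s+2(t-1).$$
The other two fronts give particles $Y^i\in\eta_{s+t}$ with $F(Y^i-Y-tu^i)\le2t$. Since $F(u^i-u)\le a$,
$$F_{s+t}(Y^i)\le2t+(H_s+5ah)+at\le H_n+10ah.$$
So $Y^1$ and $Y^2$ both lie in $W_n$, and are within distance $2a^2$ of each other. For each coordinate $j$, choose $i\in\{1,2\}$ with $i\ne j$. Then
$$Y^1_j\ge Y^i_j-2a^2\ge Y_j+t(R-3a)-2a^2\ge Y_j+t(R-4a).\tag{4.5}$$

Let $Y'$ be the ancestor of $Y^1$ at time $s$. As $Y^1\in W_n$, we have $F_{s+t}(Y^1)\le H_s+2t$, and (4.2) gives $Y'\in\mathcal P$. Hence $\sum_jY'_j\le\sum_jY_j$. By (4.5), the line from $Y'$ to $Y^1$ is fast. Also $Y'_j\ge Y^1_j-tR\ge Y_j-4at$ for every $j$, so $\|Y'-Y\|\le4dat$. The trial would therefore have ended, which proves the claim.

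Each step counted by $I$ is thus one of the first $2a$ steps of a trial, or its last step. So $I\le(2a+1)\mathcal N$, where $\mathcal N$ counts the trials ending in $[n_0+h/4,n_0+h]$. Apply Lemma 4.2. ∎

*Proof of Proposition 4.1.* We use induction on $T$, and assume (4.3) for all smaller horizons.

In the setting of Lemma 4.3, with $h<T$, let $I'\le I$ count those steps that also fail. Conditionally on $\mathcal F_{n_0}$ we have $\mathbb EI'\le\delta\,\mathbb EI$. By Cauchy–Schwarz,
$$\mathbb EI'\le\mathbb E(I')^2\le(\mathbb EI'\,\mathbb EI^3)^{1/2}\le\varepsilon h^{-1/2},\qquad\varepsilon=Ca^4\sqrt\delta.\tag{4.6}$$

Put $Z_n=\min\{J_n^+,2n+3\}$ at a failure of type (a), and $Z_n=0$ otherwise. Suppose that $\tau\le T$ and that there is no failure of type (b) before time $T$. Then $\sum_{n<\tau}Z_n>\tau$. Indeed, if the truncation acts at some $n<\tau$, then $\tau=n+1$ and $Z_n>\tau$. Otherwise $2\tau<H_\tau\le\tau+\sum_{n<\tau}Z_n$.

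Fix $t\le T$. Let $I'_0$ count the failures of type (a) before time $2t$. Let $I'_h$ count those with $n\ge h/2$ and $J_n>10ah$. A dyadic decomposition of $Z_n$ gives
$$\sum_{n<2t}Z_n\le20a\,I'_0+\sum_h10ah\,I'_h,$$
where $h$ runs over the powers of two with $2\le h<t$. Here we used that $Z_n>10ah$ forces $h/2\le n$ and $h<t$.

Cover the steps relevant to $I'_h$ by at most $4t/h$ blocks $[kh/2,(k+1)h/2)$, $k\ge1$. Centre the count in block $k$ by its conditional mean given $\mathcal F_{(k-1)h/2}$. For each parity of $k$, the centred counts are martingale differences. By (4.6), $I'_h$ is at most $4t\varepsilon h^{-3/2}$ plus a random variable of $L^2$-norm at most $C(t\varepsilon h^{-3/2})^{1/2}$. Similarly, $I'_0$ is at most $2t\delta$ plus a variable of norm at most $(2t\delta)^{1/2}$. Summing,
$$\sum_{n<2t}Z_n\le Ca\varepsilon t+\Xi,\qquad\|\Xi\|_2\le Ca\sqrt\varepsilon\,t^{3/4}.$$
For large $a$, Chebyshev's inequality gives $\mathbb P(\sum_{n<2t}Z_n>t)\le Ca^2\varepsilon t^{-1/2}$. Applying this to $t,2t,4t,\dots$, we obtain
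$$\mathbb P(t\le\tau\le T)\le Ca^2\varepsilon t^{-1/2}+T\exp(-e^\mu).$$
Since $a\le\mu$, $T\le e^{C\mu}$ and $\varepsilon\le Ca^4e^{-ca/2}$, this implies (4.3) when $\beta_0$ is small. ∎

### 4.2. Proof of Theorem 1.2

Write $t=t_*$ and $L=35t\ell$. Let $A$ be a cube of side $tR$, let $\sigma$ be a sign vector, and let $n\ge t$. We claim that, except with probability $Ct^{-1/2}$,
$$\eta_{n+10t}\cap\big(x+\sigma[7tR,L]^d\big)\ne\emptyset\quad\text{for every }x\in\eta_n\cap A.\tag{4.7}$$

By symmetry, take $\sigma=\mathbf 1$. Run consecutive fronts from time $n-t$. At a time $s<n$, the next front starts from a particle within distance $(n-s)R$ of $A$. Such a particle exists if $\eta_n\cap A\neq\emptyset$.

By Proposition 4.1 and Lemma 4.2, except with probability $Ct^{-1/2}$, none of these fronts breaks during $[n,n+10t]$. The one running at time $n$ started within distance $2tR$ of $x$. By time $n+10t$ it has run for between $10t$ and $11t$ steps. Now (4.1) gives (4.7).

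Take $\mathcal G=\{\eta:\eta\cap[-L,L]^d\ne\emptyset\}$ and $T=t+110Mt$, so that $TR\le6L$. Let $\eta_0\in\mathcal G$ and $z=\pm2Le_1$. By (4.1) and (4.3), except with probability $1/a$, there is a particle at time $t$ within distance $3L+3t\ell=108t\ell$ of $z$.

Apply (4.7) $11M$ times in succession, always with $\sigma$ pointing towards $z$. By (2.2), we stay within distance $108t\ell$ of $z$, and arrive within distance $L$ of $z$ at time $T$. The region involved is covered by $CM^d$ fixed cubes. A union bound over cubes, signs and times bounds the total failure probability by
$$1/a+CM^{d+1}t^{-1/2}=1/a+C/M\le\varepsilon_0.$$
Lemma 2.1 completes the proof. ∎

## 5. Survival near the extinction bound: Proof of Theorem 1.3

Now let $d\ge2$ and $\beta\ge1$, and write $\lambda=\tilde\mu=Np$. Then $f(j)\le p$ for every $j$. A deterministic configuration may have little mass ahead of a particle. The next proposition shows that this is unlikely for a random configuration of density at most $p$.

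**Proposition 5.1.** *There is $\gamma\in(0,1]$ such that, for every integer $k\ge10$, the following holds for some $\lambda(k)$. If $\lambda(k)\le\lambda\le V$, there is $\ell'\ge R$ such that the set*
$$D=[r,kR]\times[r,\ell']\times[r,R]^{d-2}$$
*satisfies*
$$\mathbb P\big(m(D;\eta)<K\big)\le6e^{-\gamma k},\qquad K=\tfrac12\,4^{2-d}\gamma k,$$
*whenever $0\in\eta$ and the other sites are occupied independently, with probabilities at most $p$.*

*Proof of Theorem 1.3.* Call $x\in\eta$ *good* if $m(x+\sigma D;\eta)\ge K$ for every $\sigma$. Let $L=kR$ and $T=4k$. Let $\mathcal G$ consist of the configurations with a good particle in $[-L,L]\times[-\ell',\ell']^{d-1}$. For large $k$, conditions 1 and 2 of Lemma 2.1 hold; for $\{0\}\in\mathcal G$, apply Proposition 5.1 with all probabilities zero.

Start from such a good particle $X_0$. Let $\sigma_n$ point from $X_n$ to $z=\pm2Le_1$, and let $X_{n+1}$ be the first particle of $\eta_{n+1}$ in $X_n+\sigma_nD$. If $X_n$ is good, then $X_{n+1}$ exists except with probability $e^{-K}$.

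Given $\mathcal F_n$ and the position of $X_{n+1}$, the other sites of $\eta_{n+1}$ are still independent, with probabilities at most $p$. So $X_{n+1}$ is good except with probability $2^d\cdot6e^{-\gamma k}$.

If all $T$ steps succeed, (2.2) gives $X_T\in z+[-L,L]\times[-\ell',\ell']^{d-1}$. Choose $k$ with $4k(e^{-K}+2^d\cdot6e^{-\gamma k})\le\varepsilon_0$, put $\lambda_+=\lambda(k)$, and apply Lemma 2.1. ∎

### 5.1. Proof of Proposition 5.1

**Reduction to the plane.** Fix $x'\in[r,R]^{d-2}$. Consider only the sites of $\mathbb Z^2\times B_R(x')$, and call their first two coordinates *column* and *row*. The particle at the origin is among them. Apart from that particle, the occupation probabilities over any point of $\mathbb Z^2$ add up to at most $q=pV^{d-2}=\lambda/V^2$.

Call $v\in[-R/2,(k-1)R]\times[-R/2,\ell'-R]$ *fertile* if exactly one particle lies over $v+[0,2R]^2$. The site $(v_1+R,v_2+R,x')\in D$ then has mass $p$. Let $\Phi$ be the number of fertile points. We prove
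$$\mathbb P(q\Phi<\gamma k)\le3e^{-\gamma k}.\tag{5.1}$$
This suffices. By Markov's inequality, except with probability $6e^{-\gamma k}$, at least half of the values of $x'$ have $q\Phi\ge\gamma k$. There are at least $(V/4)^{d-2}$ values, so then $m(D;\eta)\ge K$.

**A vacant barrier.** The rectangles $[-R,kR]\times[jV,jV+2R]$, $1\le j\le j_0$, are vacant independently, with probabilities bounded below in terms of $p$, $k$ and $R$. Choose $j_0$ so that one of them is vacant except with probability $e^{-k}$, and put $\ell'=(j_0+1)V$. Condition on the highest vacant one, and let $b$ be its bottom row. This does not change the law below row $b$.

**Lemma 5.2.** *Let $-R/2\le\alpha\le(k-2)R$ and $1\le g\le R/4$. Suppose that the strip $[\alpha,\alpha+2R]\times(-\infty,b)$ contains a prescribed particle in a row $z\ge-R/4$. Suppose also that its other sites in rows above $z-g$ are occupied independently, with probabilities at most $p$ that add up to at most $\kappa$ in each row. Then column $\alpha$ contains $g$ fertile points with probability at least $e^{-4\kappa g}$.*

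*Proof.* Let $z'$ be the row of the highest particle in the strip. If it is the only particle of the strip in rows $(z'-g,z']$, then the barrier ensures that $(\alpha,z'),\dots,(\alpha,z'-g+1)$ are fertile.

Explore the strip downwards, until a particle is found or all rows from $z+g$ upwards are exhausted. In the first case, it suffices that the unexplored sites in $g$ rows be vacant. In the second, it suffices that rows $(z-g,z+g)$ contain only the prescribed particle. Either way, the relevant probabilities add up to at most $2\kappa g$. Now use $1-x\ge e^{-2x}$ for $0\le x\le1/2$. ∎

Divide the wedge $\{y:y_1\ge0,\ -y_1/(4k)\le y_2<b\}$ into cells $A_i$ with $iR\le y_1<(i+1)R$. For $0\le i\le k-4$, let $E_i$ be the event that $A_i$ is occupied and $A_{i+1}\cup A_{i+2}$ is vacant. We distinguish two cases.

**A long boundary.** If no $E_i$ occurs, then, as $A_0$ is occupied, so is $A_{6j}\cup A_{6j+1}$ for every $1\le j\le k/10$. Condition only on the occupation of these sets, and on the first particle $y^j$ in each.

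Apply Lemma 5.2 to the $R$ columns $\alpha\in(y^j_1-R,y^j_1]$, with $\kappa=\lambda/V\le1$ and $g=\lceil V/\lambda\rceil$. Each column has $g$ fertile points with probability at least $e^{-8}$. So, with probability at least $e^{-8}/2$, a fraction at least $e^{-8}/2$ of them do. Since $qgR\ge1/3$, they then contribute at least $e^{-8}/6$ to $q\Phi$.

The strips used for different $j$ are disjoint, so these events are independent. Chernoff's bound gives an absolute $\gamma\in(0,1]$ with
$$\mathbb P(\text{no $E_i$ occurs},\ q\Phi<\gamma k)\le e^{-\gamma k}.\tag{5.2}$$

**A corner.** Fix $i$. Condition on $E_i$ and on the first particle $y$ of $A_i$ in an order of decreasing columns. The wedge is then vacant in columns $y_1+1,\dots,y_1+2R$. Apart from $y$ and the origin, the sites below row $b$ remain independent, with probabilities at most $p$.

Put $\varepsilon=e^{-k}/(48k)$. For integers $s\in[V\lambda^{-1/3},\varepsilon V]$, let $g_s=\lceil\varepsilon/(qs)\rceil$. Since $\lambda\le V$, we have $qs\le\varepsilon$, and therefore
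$$g_s\le\frac{2\varepsilon}{qs}\le\frac s{4k}.$$
Consider the strip of Lemma 5.2 with $\alpha=y_1-s$. A site of this strip in a column at least $y_1+s$ and a row above $y_2-g_s$ lies in the wedge, and so is vacant. We may thus take $\kappa=2qs$, which gives $\kappa g_s\le4\varepsilon$.

The lemma applies, to $y$ or to the origin, unless these are distinct particles, both lie in the strip, and their rows differ by less than $g_s$. This exception requires a particle other than the origin over $[0,s]\times(-g_s,g_s)$. Before conditioning on $E_i$ and $y$, that has probability at most $8\varepsilon$. Hence
$$\mathbb P(E_i,\ \text{column $y_1-s$ has fewer than $g_s$ fertile points})\le24\varepsilon.$$
Give column $y_1-s$ the weight $1/s$. By Markov's inequality, outside an event of probability $48\varepsilon$, on $E_i$ the successful columns carry at least half of the total weight. In that case
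$$q\Phi\ge\frac\varepsilon2\sum_s\frac1s\ge\frac\varepsilon2\log\frac{\varepsilon\lambda^{1/3}}2\ge\gamma k,$$
provided that $\lambda(k)$ is large. Summing over $i$, the exceptional events have probability at most $e^{-k}$. Together with (5.2) and the barrier estimate, this proves (5.1). ∎

## 6. Extinction results

Let $\Gamma_n=\{x:S(x;\eta_n)\ge1\}$ and
$$\omega(x)=e^{-\theta\|x\|/R},\qquad Y_n=N^{-1}\sum_{x\in\Gamma_n}\omega(x).$$
We show that $\mathbb EY_n$ decays geometrically for small $\theta\ge0$, provided that $Y_0<\infty$. Taking $\theta>0$ then gives local extinction, by Borel–Cantelli. Taking $\theta=0$ gives global extinction from finite configurations.

*Proof of Theorem 1.1(a).* By [1, Theorem 1.1], we may assume $\tilde\mu\ge1$. Put $\psi(j)=j^{-1}\sum_{i<j}(1-p)^i$, which decreases in $j$. For $j_0=(R+1)^d\ge2^{-d}N$ we have $pj_0\ge2^{-d}$, and so $\psi(j_0)\le1-c$.

Write $j(x)=|\Gamma_n\cap B_R(x)|$. Since $f\le p$,
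$$\mathbb P(x\in\Gamma_{n+1}\mid\mathcal F_n)\le1-(1-p)^{j(x)}=\sum_{y\in\Gamma_n\cap B_R(x)}p\,\psi(j(x)).$$
Each $y\in\Gamma_n$ lies in a box $B_R(z)\subset\Gamma_n$. The set $B_R(y)\cap B_R(z)$ has at least $j_0$ sites $x$, and each of them has $j(x)\ge j_0$. Summing over $x$ gives
$$\mathbb E[Y_{n+1}\mid\mathcal F_n]\le e^\theta\tilde\mu(1-2^{-d}c)Y_n.$$
The factor is less than one for suitable $\lambda_->1$ and small $\theta$. ∎

For part (b), we need a weight function adapted to the two ends of a family of siblings. It is constructed in Section 7.2. Put $h=-\log(1-p)$.

**Lemma 6.1.** *There are $\rho<1$ and a bounded increasing function $w$ on $[0,\infty)$, with $w(0)=0$ and $w(s)\ge1-e^{-s}$, such that the following holds for small $p$. Occupy $j$ consecutive sites independently with probability $p$, and let $y_1<\dots<y_k$ be the occupied ones. Define the score to be $0$ if $k=0$, to be $w(\infty)$ if $k=1$, and to be*
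$$w(h(y_2-y_1))+w(h(y_k-y_{k-1}))$$
*if $k\ge2$. Then the expected score is at most $\rho\,w(hj)$.*

*Proof of Theorem 1.1(b).* The assumptions make both $p$ and $Nf(2)$ as small as we wish. For $y\in\eta_n$, the sites that see $y$ and no other particle form an interval $I_n(y)\subset B_R(y)$. Put
$$Z_n=\sum_{y\in\eta_n}\omega(y)\,w(h|I_n(y)|).$$
Call the particles born in $I_n(y)$ the *family* of $y$. Every other particle is born at a site of $\Gamma_n$, with probability at most $f(2)$.

A family $y_1<\dots<y_k$ has diameter at most $2R$. So a site seeing one of $y_2,\dots,y_{k-1}$ also sees $y_1$ or $y_k$. Moreover, if $k\ge2$, then $|I_{n+1}(y_1)|\le y_2-y_1$ and $|I_{n+1}(y_k)|\le y_k-y_{k-1}$. The family therefore contributes at most $e^\theta\omega(y)$ times its score to $Z_{n+1}$.

The family is non-empty with probability at most $w(h|I_n(y)|)$, and is seen from at most $2N$ sites. Lemma 6.1 now gives
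$$\mathbb E[Z_{n+1}\mid\mathcal F_n]\le e^\theta\rho Z_n+w(\infty)Nf(2)Y_n,$$
$$\mathbb E[Y_{n+1}\mid\mathcal F_n]\le e^{2\theta}\big(2Z_n+Nf(2)Y_n\big).$$
Choose $\kappa>0$ with $e^\theta\rho+2\kappa e^{2\theta}<1$ for all small $\theta$. If $Nf(2)$ is small enough, then $\mathbb E[Z_n+\kappa Y_n]$ decays geometrically. ∎

## 7. Auxiliary results

### 7.1. Proof of Lemma 2.2

Write $S(y)=S(y;\eta)$, and call $y$ *crowded* if $\beta S(y)>1$. A crowded site has mass at least $f(N)\ge e^{-\mu}$. Any other site has mass at least $\beta S(y)/e$.

All sites of $x+Q$ see $x$. If none is crowded, take $W=x+Q$.

Otherwise pick a crowded $y^1\in x+Q$. As long as possible, choose a crowded site
$$y^{j+1}\in\{y^j+te_i:1\le t\le s,\ 1\le i\le d\}.$$
If the sequence reaches $y^M$, then $W=\{y^1,\dots,y^M\}$ has type (b).

Suppose that it stops earlier, at $y$. Let $W$ consist of the sites $y+te_i$, $1\le t\le s$, $1\le i\le d$, that see a particle. None of them is crowded. Of the more than $1/\beta$ particles seen by $y$, at most $s^d\le1/(2\beta)$ lie in the cube $y-R\mathbf 1+[0,s)^d$. Each remaining particle is seen by all of $y+e_i,\dots,y+se_i$, for some $i$. Hence
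$$m(W;\eta)\ge\frac\beta e\cdot\frac s{2\beta}=\frac s{2e}.$$
The assertions about location, diameter and paths follow from the construction. ∎

### 7.2. Proof of Lemma 6.1

For a bounded function $w$ with a limit at infinity, put
$$\mathcal Tw(s)=se^{-s}w(\infty)+2\int_0^sw(t)(e^{-t}-e^{-s})\,dt.$$
For $w_0(s)=1-e^{-s}$, direct integration gives
$$w_0(s)-\mathcal Tw_0(s)=e^{-s}(s-1+e^{-s})>0\qquad(s>0).$$
For $v(s)=(1-e^{-4s})+3(1-e^{-s/3})$, the ratio $(v-\mathcal Tv)/w_0$ tends to $5-4>0$ as $s\to0$, and to $4-3.1>0$ as $s\to\infty$.

Take $w=w_0+\varepsilon v$ with $\varepsilon>0$ small. By compactness, $(w-\mathcal Tw)/w_0$ is bounded below by a positive constant. Since $w\le Cw_0$, we get $\mathcal Tw\le\rho_0w$ for some $\rho_0<1$.

Now put $s=hj$. Summing over the position of $y_1$ gives, for $1\le i<j$,
$$\mathbb P(k=1)=\frac{e^h-1}h\,se^{-s},\qquad\mathbb P(k\ge2,\ y_2-y_1=i)=(e^h-1)(e^{-ih}-e^{-s}).$$
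By symmetry, the expected score is $(e^h-1)/h$ times $\mathcal Tw(s)$, with the integral replaced by its Riemann sum of mesh $h$. The integrand has derivative at most $Ce^{-t}$ in absolute value, so this replacement costs at most $Chw_0(s)$. The expected score is therefore at most $(1+Ch)(\rho_0+Ch)w(s)$, which proves the lemma for small $h$. ∎

## 8. Open questions

- For $d\ge2$, does the process survive throughout the window of Remark 1.6? There, a flat and densely occupied boundary may produce no births, and a corner need not produce many. Whether the survival set is an interval, as asked in [1], also remains open.
- For $d\ge2$, does $(\mu_2(R)-\mu^*(R))/N$ converge as $R\to\infty$?
- For $d=1$, is $\mu^*(R)$ of order $N$?
- Is the non-trivial stationary law unique in the regimes considered here?
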